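\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Dbqc}{D^b_{\operatorname{qc}}}
\newcommand{\Dbc}{D^b_{\operatorname{coh}}}
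\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Thick}{Thick}

\title{Strong generation for wild and nonseparated algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Deyn, Lank, Manali Rahul and Peng showed that strong generation of perfect complexes detects regularity for a class of concentrated separated algebraic stacks. We determine when perfect complexes are strongly generated on any Noetherian algebraic stack with finite stabilizers that is quasi-excellent or tame. This happens exactly when the stack is regular, has finite Krull dimension, and its diagonal is separated up to unipotent automorphisms. These conditions are necessary without excellence or tameness. In particular, smooth Deligne--Mumford stacks of finite type over $\mathbb{Z}$ with separated diagonal have strong generators. We also show that the excellence hypothesis for wild stacks is sharp.
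\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\X$ be a Noetherian scheme or algebraic stack, with category of perfect complexes $\Perf(\X)$ and bounded derived category of coherent sheaves $\Dbc(\X)$. An object of a triangulated category is a \textit{strong generator} if it builds every other object by finite sums, shifts, summands and a bounded number of cones. This article asks for which $\X$ the category $\Perf(\X)$ has one.

Bondal and Van den Bergh found strong generators on smooth varieties \cite[Theorem 3.1.4]{BV}. Neeman proved that a separated Noetherian scheme has one exactly when it is regular and finite dimensional \cite[Theorem 0.5]{Nee}, and Jatoba weakened the separation hypothesis \cite{Jat}. For stacks, De Deyn, Lank, Manali Rahul and Peng proved that strong generation of $\Perf(\X)$ is equivalent to regularity when $\X$ is concentrated, separated and finite dimensional, with affine diagonal \cite[Theorem 1.1]{DLMP}.

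Those hypotheses force the stabilizers to be finite and linearly reductive; we call stacks with such stabilizers \textit{tame}. They exclude, for instance, the moduli stack of elliptic curves over $\mathbb{Z}$. We treat arbitrary finite stabilizers and impose no separation hypothesis. In this generality a further condition appears.

\begin{definition}\label{def:unip}
An algebraic stack $\X$ has \textbf{unipotently separated diagonal} if the following holds for every discrete valuation ring $D$, with fraction field $K$, and every $\xi\in\X(D)$. Each element of the kernel of $\Aut(\xi)\to\Aut(\xi_K)$ has order a power of the characteristic exponent of $K$.
\end{definition}

These kernels are trivial when the diagonal is separated. So the condition is automatic for schemes, for algebraic spaces and for stacks with affine diagonal. Our main result is the following.

\begin{theorem}\label{intro:main}
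Let $\X$ be a Noetherian algebraic stack with quasi-finite diagonal. Assume that, for every prime $p$, the stack $\X\otimes\mathbb{F}_p$ is tame or quasi-excellent. Then $\Perf(\X)$ admits a strong generator if, and only if,
\begin{enumerate}
\item $\X$ is regular,
\item $\X$ has finite Krull dimension, and
\item $\X$ has unipotently separated diagonal.
\end{enumerate}
The `only if' direction holds without the assumption on $\X\otimes\mathbb{F}_p$.
\end{theorem}

The proof is completed in \S\ref{sec:necessity}. The theorem applies in mixed characteristic and needs no finite type hypothesis. For example, it gives strong generators for $\Perf(\overline{\mathcal{M}}_{g,n})$ over $\mathbb{Z}$. The necessity of (2) answers the question in \cite[Remark 5.5(2)]{DLMP} for stacks with finite stabilizers. For tame stacks, (3) just says that the diagonal is separated (Corollary \ref{cor:tame}). In general it is sensitive to arithmetic.

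\begin{example}
Let $D$ be $\mathbb{Z}_p$ or $\mathbb{F}_p[[t]]$. Let $H$ be the quotient of the constant group $\mathbb{Z}/p$ over $D$ by the open subgroup formed by its generic fiber and its unit section (cf.\ \cite[\S5]{HR18}). Then $BH$ is a smooth Deligne--Mumford stack over $D$, with $H(D)=\mathbb{Z}/p$ and $H(K)=0$. By Theorem \ref{intro:main}, $\Perf(BH)$ has a strong generator over $\mathbb{F}_p[[t]]$ and has none over $\mathbb{Z}_p$.
\end{example}

The construction of generators also works on singular stacks.

\begin{theorem}\label{intro:coh}
Let $\X$ be a quasi-excellent Noetherian algebraic stack of finite Krull dimension whose diagonal is quasi-finite and unipotently separated. Then $\Dbc(\X)$ admits a strong generator.
\end{theorem}

This is part of Theorem \ref{thm:existence}. For separated schemes it is due to Aoki \cite{Aok}, whose affine case we use. For separated tame stacks it is due to Hall and Priver \cite[Theorem B.1]{HP}; see also \cite{DLM,HLLP}.

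Unlike the theorems of \cite{Nee,DLMP} on perfect complexes, Theorem \ref{intro:main} involves excellence. As a condition on the base, that hypothesis cannot be weakened.

\begin{theorem}\label{intro:excellence}
For a regular Noetherian ring $R$ of finite Krull dimension, the following are equivalent:
\begin{enumerate}
\item $R/pR$ is quasi-excellent for every prime $p$,
\item $\Perf(\X)$ admits a strong generator for every smooth algebraic stack $\X$ of finite type over $R$ with quasi-finite and separated diagonal,
\item $\Perf(BH)$ admits a strong generator for every $f\in R$ and every finite locally free commutative group scheme $H$ over $R_f$.
\end{enumerate}
\end{theorem}

We prove this in \S\ref{sec:excellence}. There are discrete valuation rings of characteristic $p$ that are not quasi-excellent \cite[Appendix, Example 3]{Nag}. Hence \cite[Theorem 1.1]{DLMP} becomes false, already in dimension one, if the word `concentrated' is simply deleted.

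Lastly, we consider infinite stabilizers. Say that $\X$ has \textbf{enough perfect complexes} if every object of $\Dbc(\X)$ receives a morphism from a perfect complex that is surjective on all cohomology sheaves. This holds if $\X$ is regular. It also holds if $\Dqc(\X)$ is compactly generated, since every object is then a filtered homotopy colimit of perfect complexes.

\begin{proposition}\label{intro:infinite}
Let $\X$ be a Noetherian algebraic stack with enough perfect complexes. If $\Perf(\X)$ admits a strong generator, then $\X$ is regular of finite Krull dimension, and every affine stabilizer of $\X$ is finite.
\end{proposition}

Thus, among stacks with affine stabilizers and enough perfect complexes, nothing is lost in Theorem \ref{intro:main} by assuming that the diagonal is quasi-finite. We do not remove the hypothesis on perfect complexes from Proposition \ref{intro:infinite}, and we do not construct generators in the presence of nonaffine stabilizers.

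The earlier proofs for stacks descend a generator from a cover by a scheme. This fails for wild stacks: in characteristic $p$, the regular representation of $\mathbb{Z}/p$ does not finitely build the trivial one. We instead describe sheaves, locally, as modules over a ring with a polynomial identity, and induct on its two-sided ideals (\S\ref{sec:existence}). To glue, we bound local cohomology by comparing it with that of a linear flag in projective space (\S\ref{sec:local}). Neither step uses compact generation or approximation by compacts on $\X$.

\section{Preliminaries}

\subsection{Generation}

Let $G$ be an object of a triangulated category. Write $\langle G\rangle_1$ for the summands of finite sums of shifts of $G$, and $\langle G\rangle_{n+1}$ for the summands of extensions of an object of $\langle G\rangle_1$ by one of $\langle G\rangle_n$. Allowing arbitrary coproducts gives $\overline{\langle G\rangle}_n$. So $G$ is a strong generator when some $\langle G\rangle_n$ is the whole category.

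We use the \textbf{ghost lemma} \cite[Lemma 4.11]{Rou} in this form. If $n$ composable natural transformations of cohomological functors each vanish on $\langle G\rangle_1$, then their composite vanishes on $\langle G\rangle_n$. The same holds for $\overline{\langle G\rangle}_n$. The next consequence is of a standard kind; compare \cite{IT}.

\begin{lemma}\label{lem:ghost}
Let $A$ be a commutative Noetherian ring and $n\geq1$.
\begin{enumerate}
\item A module in $\overline{\langle A\rangle}_n$ has projective dimension less than $n$.
\item Let $G\in\Dbc(A)$ and let $\fp$ be a prime with $A_\fp$ regular. There are $c\in A\setminus\fp$ and $d\geq0$ such that, for every module $M\in\overline{\langle G\rangle}_n$, multiplication by $c$ on a $d$-th syzygy of $M$ factors through a free module. In particular, $c$ kills $\Tor_{d+1}^A(M,-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a morphism a ghost if it is zero on cohomology. Every class in $\Ext^i(M,M')$ with $i\geq 1$ is a composite of $i$ ghosts, so the ghost lemma gives (1).

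In (2), $G_\fp$ is perfect. Hence multiplication on $G$ by some $b\notin\fp$ factors through an object of $\langle A\rangle_a$, for some $a\geq1$. If $\phi$ is a composite of $a$ ghosts, then $b\phi$ kills all morphisms from $\overline{\langle G\rangle}_1$. By the ghost lemma, $b^n\Ext^{an}(M,-)=0$. Take $c=b^n$ and $d=an-1$.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $\mathcal{C}$ be a class of objects of an abelian category that is closed under summands and has the two-out-of-three property for short exact sequences. Let $c$ be a composite $M\to N\to M$. If $\mathcal{C}$ contains $N$, $\ker c$ and all subobjects of $\operatorname{coker}c$, then it contains $M$.
\end{lemma}

\begin{proof}
Put $N'=\ker(N\to M)$. The morphism $M\oplus N'\to N$ has kernel isomorphic to $\ker c$, and its cokernel embeds in $\operatorname{coker}c$.
\end{proof}

\subsection{Algebraic stacks}

\subsubsection{Conventions}

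We follow \cite{Sta}, and \cite{HR17} for derived functors. Noetherian stacks are quasi-compact and quasi-separated, but their diagonals need not be separated. The residual gerbe at a point $x$ is denoted by $\G_x$. On a Noetherian stack, a quasi-coherent sheaf is the union of its coherent subsheaves. Hence coherent sheaves extend from open substacks and from residual gerbes. If $\X$ is regular, then $\Perf(\X)=\Dbc(\X)$.

A Noetherian stack has \textbf{finite Krull dimension}, or is \textbf{quasi-excellent}, if it has a smooth cover by an affine scheme with that property. Every scheme of finite type over the stack then has the property. For quasi-excellence this uses descent along smooth surjections \cite[Theorem 32.2]{Mat}.

For a morphism $f$ of Noetherian stacks, the functors $R^if_*$ on quasi-coherent sheaves commute with filtered colimits and flat base change. If $f$ is representable, then $\bR f_*$ preserves boundedness and coproducts, and satisfies the projection formula and Tor-independent base change. See \cite[\S\S1, 2, 4]{HR17}.

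\subsubsection{Support}

Let $Z\subseteq|\X|$ be closed with open complement $j$. Define $\Gamma_Z$ by the triangle
\[
\Gamma_ZE\to E\to\bR j_*j^*E\to\Gamma_ZE[1].
\]
If $S=Z\cap|\U|$ for an open immersion $k\colon\U\to\X$, put $\Gamma_S=\bR k_*k^*\Gamma_Z$. By the facts just recalled, $\Gamma_S$ preserves $\Dbqc(\X)$, one has $\Gamma_SE\cong E\otimes^{\bL}\Gamma_S\cO_\X$, and the formation of $\Gamma_S\cO_\X$ commutes with derived pullback. Consequently $\Gamma_S\bR\pi_*\cong\bR\pi_*\Gamma_{\pi^{-1}S}$ for representable $\pi$.

\subsubsection{Charts}

Call a Noetherian stack $\W$ \textbf{basic} if there is a finite flat surjection $v\colon\Spec B\to\W$. Such a stack has finite diagonal. For $R=\Gamma(\W,\cO_\W)$, the map $|\W|\to\Spec R$ is a homeomorphism \cite[V, Th\'eor\`eme 4.1]{SGA}. We never need $R$ to be Noetherian. Closed substacks of $\W$ are basic, as are the localizations $\W_a$ and $\W_\fq$ at an element or a prime of $R$.

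Let $\X$ be Noetherian with quasi-finite diagonal. By Hall and Rydh \cite[Theorem 4.1 and Proposition 3.1]{HR18}, there is an \'etale morphism of finite type from a basic stack to $\X$ which has monomorphic sections over the members of a finite stratification by reduced locally closed substacks. It need not be representable. In particular, $\X$ has a quasi-finite flat cover by an affine scheme.

A \textbf{chart} at $z\in|\X|$ is an \'etale morphism of finite type $f\colon\W\to\U$, from a basic stack to an open neighborhood of $z$, which is an isomorphism over the reduced closure of $z$ in $\U$. We write $w$ for the point over $z$.

\begin{lemma}\label{lem:chart}
Let $\X$ be Noetherian with quasi-finite diagonal and let $z\in|\X|$.
\begin{enumerate}
\item There is a chart at $z$. Any chart restricts to a chart $\W_a\to\U'$ with $\W_a$ and $\U'$ inside prescribed neighborhoods of $w$ and $z$.
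\item Let $f\colon\W\to\U$ be a chart and $Z$ the closure of $z$ in $|\U|$. Then $f$ is an isomorphism over every closed substack supported on $Z$. Moreover, $E\cong\bR f_*f^*E$ for every $E\in\Dbqc(\U)$ supported on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the morphism $f\colon\W\to\X$ of Hall and Rydh. It has a monomorphic section over the reduced closure $Z$ of $z$ in some open $\U$. The section is an open immersion into $f^{-1}(Z)$; let $w$ be the image of $z$. Choose a neighborhood $\W_a\subseteq f^{-1}(\U)$ of $w$ that meets $f^{-1}(Z)$ only in this section. Then delete from $\U$ the closed subset of $Z$ where $a$ vanishes. This produces a chart, and the same procedure shrinks a given one.

An \'etale morphism that is an isomorphism over the reduction of its target is an isomorphism. This gives the first claim of (2), and hence the second for coherent sheaves. Filtered colimits and truncation give the general case.
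\end{proof}

\subsection{Coherently bounded objects}

For $G\in\Dbqc(\X)$, let $\Thick^\oplus(G)$ be the smallest thick subcategory containing the copowers $G^{(I)}=\bigoplus_IG$ for all sets $I$. It is closed under copowers, because $(-)^{(I)}$ is exact. Put
\[
\B(\X)=\bigcup_{G\text{ a coherent sheaf}}\Thick^\oplus(G).
\]
This is a thick subcategory of $\Dbqc(\X)$ containing $\Dbc(\X)$. Adapting terminology from \cite[\S3]{Aok}, we call its objects \textbf{coherently bounded}. We define $\B(\Lambda)$ in the same way for right modules over a Noetherian ring $\Lambda$.

Suppose an exact functor commutes with copowers and sends coherent sheaves to coherently bounded objects. Then it preserves coherent boundedness. Pushforward along a projective morphism is an example.

\begin{lemma}\label{lem:small}
Let $\X$ be Noetherian with quasi-finite diagonal. Then $\Dbc(\X)$ is the bounded derived category of the abelian category of coherent sheaves. If $\B(\X)=\Dbqc(\X)$, then $\Dbc(\X)$ admits a strong generator.
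\end{lemma}

\begin{proof}
Let $V\to\X$ be a quasi-finite flat cover by an affine scheme. For a field $k$, any morphism $\Spec k\to\X$ is affine, since $V\times_\X\Spec k$ is finite over $k$. For Noetherian stacks with this property, $D^+(\operatorname{Qcoh}\X)\to\Dqc^+(\X)$ is an equivalence \cite[Theorem C.1]{HNR}. As $\operatorname{Qcoh}\X$ is locally Noetherian, the first claim follows.

Injective resolutions now embed $\Dbqc(\X)$ in the homotopy category of injective quasi-coherent sheaves. The embedding preserves copowers and sends $\Dbc(\X)$ to compact objects \cite[Proposition 2.3]{Kra}.

Let $M$ be the sum of one coherent sheaf from each isomorphism class. By hypothesis, $M\in\overline{\langle G\rangle}_n$ in this homotopy category, for some coherent $G$ and some $n$. A compact object of $\overline{\langle G\rangle}_n$ lies in $\langle G\rangle_n$ \cite[Proposition 2.2.4]{BV}. So every coherent sheaf lies in $\langle G\rangle_n$. A bounded complex of coherent sheaves is an extension of two complexes with zero differential, formed by its cycles and its boundaries. Hence $\Dbc(\X)=\langle G\rangle_{2n}$.
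\end{proof}

\section{Boundedness of local cohomology}\label{sec:local}

The goal of this section is to control pushforward along open immersions. The model is Neeman's result for separated schemes \cite[Theorem 6.2]{Nee}, as used in \cite[\S3]{Aok}. Our argument is different, and begins with a geometric observation.

In $\mathbb{P}^n_{\mathbb{Z}}$, with coordinates $x_0,\dots,x_n$, consider the strata
\[
S_m=\{x_0=\dots=x_{m-1}=0,\ x_m\neq0\},\qquad 0\leq m\leq n.
\]

\begin{lemma}\label{lem:flag}
Let $\X$ be an integral Noetherian algebraic stack with quasi-finite diagonal, and let $Z\subseteq|\X|$ be closed. There are a projective morphism $\pi\colon\X'\to\X$, which is an isomorphism over a dense open, and a morphism $h\colon\X'\to\mathbb{P}^n_{\mathbb{Z}}$, such that $\pi^{-1}(Z)\cap h^{-1}(S_m)$ is open and closed in $h^{-1}(S_m)$ for every $m$.
\end{lemma}

\begin{proof}
Choose a quasi-finite flat cover $V=\Spec B\to\X$, and let $b_1,\dots,b_r\in B$ cut out the preimage of $Z$. Some dense open $\U\subseteq\X$ is a gerbe over the spectrum of a domain $A$ \cite[Tag 06RC]{Sta}. The morphism $V_\U\to\Spec A$ is of finite type with finite fibers, so its generic fiber is finite over the fraction field of $A$. After inverting an element of $A$, we therefore find a monic polynomial $\sum_{j=0}^na_jT^j\in A[T]$ that annihilates every $b_i$ on $V_\U$.

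Let $\X'\subseteq\mathbb{P}^n_\X$ be the schematic closure of the section $[a_0:\dots:a_n]$ over $\U$, and let $\pi$ and $h$ be its projections. By flatness, $V'=V\times_\X\X'$ is the schematic closure of $V_\U$ in $\mathbb{P}^n_B$. Thus $\sum_jx_jb_i^j=0$ on $V'$.

On the preimage of $S_m$ in $V'$, divide this equation by $x_m$. It becomes
\[
b_i^m(1+b_ic_i)=0
\]
for some regular function $c_i$. There, $b_i$ vanishes at a point exactly when $1+b_ic_i$ does not. So the common vanishing locus of the $b_i$ is open and closed. The claim descends along the flat cover $V'\to\X'$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\X$ be a Noetherian algebraic stack with quasi-finite diagonal. Let $Z\subseteq|\X|$ be closed with open complement $j\colon\U\to\X$. Then $\Gamma_Z\B(\X)\subseteq\B(\X)$ and $\bR j_*\B(\U)\subseteq\B(\X)$.
\end{proposition}

\begin{proof}
Both functors commute with copowers, and coherent sheaves on $\U$ extend to $\X$. So it is enough to show that $\Gamma_ZF\in\B(\X)$ for each coherent sheaf $F$. By Noetherian induction, assume this for all proper closed substacks. If $\X$ is not integral, then $F$ is a finite extension of sheaves on such substacks, and we are done.

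If $\X$ is integral, take $\pi$ and $h$ from Lemma \ref{lem:flag}. Put $Z'=\pi^{-1}(Z)$, and let $F'$ be the underived pullback of $F$. The cone of $F\to\bR\pi_*F'$ lies in $\Dbc(\X)$ and vanishes on a dense open, so the induction hypothesis applies to its cohomology sheaves. As $\bR\pi_*$ preserves coherent boundedness, it remains to prove that $\Gamma_{Z'}F'\in\B(\X')$.

This object is a finite extension of the objects $\Gamma_{Z'}\Gamma_{h^{-1}(S_m)}F'$. By Lemma \ref{lem:flag}, each of them is a direct summand of
\[
\Gamma_{h^{-1}(S_m)}F'\cong F'\otimes^{\bL}\bL h^*\bigl(\Gamma_{S_m}\cO_{\mathbb{P}^n}\bigr).
\]
Beilinson's resolution of the diagonal \cite{Bei} builds any object of $\Dbqc(\mathbb{P}^n_{\mathbb{Z}})$ from objects $\cO(-i)\otimes^{\bL}_{\mathbb{Z}}C_i$, where $0\leq i\leq n$ and $C_i$ is a bounded complex of abelian groups. As $\mathbb{Z}$ has global dimension one, $\Gamma_{S_m}\cO_{\mathbb{P}^n}$ lies in $\Thick^\oplus(\bigoplus_{i=0}^n\cO(-i))$. So the displayed object lies in $\Thick^\oplus(\bigoplus_{i=0}^nF'\otimes h^*\cO(-i))$, which is contained in $\B(\X')$.
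\end{proof}

\section{Existence of strong generators}\label{sec:existence}

We prove that all bounded quasi-coherent complexes are coherently bounded, first for rings, then for basic stacks, and then in general.

The input from \cite{Aok} is the following statement, established in \S5 of that paper. If $A$ is a quasi-excellent ring of finite Krull dimension, then $D(A)=\overline{\langle G\rangle}_n$ for some $G\in\Dbc(A)$ and some $n$. Inducting on quotients by annihilators of cohomology, as we do next, is an idea of Iyengar and Takahashi \cite{IT}. Note that $\Lambda$ is not assumed to be finite over its center.

\begin{proposition}\label{prop:ring}
Let $B$ be a commutative quasi-excellent ring of finite Krull dimension. Let $B\to\Lambda$ be a ring homomorphism, not necessarily central, that makes $\Lambda$ a finitely generated $B$-module on each side. Then every right $\Lambda$-module lies in $\B(\Lambda)$.
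\end{proposition}

\begin{proof}
The ring $\Lambda$ is Noetherian, so we may assume the claim for its quotients by nonzero two-sided ideals. If two such ideals have product zero, then every module is an extension of modules over these quotients. So assume that $\Lambda$ is prime. Its center $Z$ is a domain, and $\B(\Lambda)$ contains every module killed by a nonzero element of $Z$. By Lemma \ref{lem:retract}:
\begin{itemize}
\item[$(*)$] if multiplication on $M$ by a nonzero element of $Z$ factors through a module in $\B(\Lambda)$, then $M\in\B(\Lambda)$.
\end{itemize}

Replace $B$ by the subring of $\Lambda$ generated by its image and $Z$. This is a commutative finite $B$-algebra, so the hypotheses persist. Let $C$ be the fraction field of $Z$, and write $(-)_C$ for $-\otimes_ZC$. A ring that is a finite module over a commutative subring satisfies a polynomial identity. By Posner's theorem, $Q=\Lambda_C$ is therefore a finite dimensional central simple $C$-algebra. See \cite[Chapter 13]{MR} for both facts.

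Choose a maximal ideal $\fm$ of the Artinian ring $B_C\subseteq Q$, and let $A$ be the image of $B$ in $B_C/\fm$. Then $A$ is a quasi-excellent domain of finite dimension containing $Z$. Since $A_C$ is a field, every nonzero ideal of $A$ contains a nonzero element of $Z$. The $(A,\Lambda)$-bimodule $F=A\otimes_B\Lambda$ is finitely generated on each side. Also $F_C=Q/\fm Q$ is nonzero, because $\fm$ has nonzero annihilator in $B_C$.

We first show that $N\otimes_AF\in\B(\Lambda)$ for every $A$-module $N$. Apply Aoki's theorem and Lemma \ref{lem:ghost} at the zero ideal of $A$. They show that, on some syzygy $\Omega^dN$, multiplication by a nonzero element of $Z$ factors through a free module. Hence $\Omega^dN\otimes_AF\in\B(\Lambda)$ by $(*)$. Now consider the exact sequences of $\Lambda$-modules
\[
0\to\Tor_1^A(\Omega^iN,F)\to\Omega^{i+1}N\otimes_AF\to F^{(I_i)}\to\Omega^iN\otimes_AF\to0 .
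\]
As $F$ is a finite module over the domain $A$, multiplication on $F$ by some nonzero element of $Z$ factors through a free $A$-module. That element kills the first term. Descending induction on $i$ gives the assertion.

Next, consider the $\Lambda$-bimodule $T=\Hom_A(F,A)\otimes_AF$. It is finitely generated as a right module, and $Z$ acts centrally on it. Its localization $T_C$ is a nonzero module over the simple algebra $Q\otimes_CQ^{\mathrm{op}}$, whose only simple module is $Q$. So there are bimodule maps $Q\to T_C\to Q$ composing to the identity.

We clear denominators. By finite generation, a multiple of the second map sends $T$ into $\Lambda$. A multiple of the image of $1$ under the first map lifts to some $e\in T$. All commutators $\lambda e-e\lambda$ lie in the $Z$-torsion submodule of $T$. That submodule is finitely generated, so it is killed by one nonzero element of $Z$. Hence a further multiple of $e$ commutes with $\Lambda$.

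We obtain bimodule maps $\Lambda\to T\to\Lambda$ whose composite is a nonzero $c\in Z$. For any module $M$, multiplication by $c$ thus factors through $M\otimes_\Lambda T$. This module has the form $N\otimes_AF$, so $(*)$ finishes the proof.
\end{proof}

Let $\W$ be basic, with finite flat cover $v\colon\Spec B\to\W$ and $R=\Gamma(\W,\cO_\W)$. Put $P=(v_*\cO)^\vee$. The functor $\Hom(P,-)=\Gamma(\Spec B,v^*-)$ is exact and faithful and preserves coproducts. So $P$ is a finitely generated projective generator of $\operatorname{Qcoh}\W$. Dualizing the unit of $v_*\cO$ gives a surjection $\epsilon\colon P\to\cO_\W$. Let $\ft\subseteq R$ be the image of $\Gamma(\W,\epsilon)$, and let $\W_0$ be the reduced closed substack that it defines. The formation of $\ft$ commutes with localization of $R$.

\begin{lemma}\label{lem:trace}
No point of $\W_0$ has linearly reductive stabilizer.
\end{lemma}

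\begin{proof}
Let $y$ have linearly reductive stabilizer. After localizing $R$, we may assume that $y$ is the only closed point. The kernel $N$ of $\epsilon$ is a vector bundle, and $\epsilon$ splits over $\G_y$. Since $P$ is projective, a retraction $P|_{\G_y}\to N|_{\G_y}$ lifts to a morphism $P\to N$. Its restriction to $N$ is an automorphism by Nakayama's lemma. Hence $\epsilon$ splits and $\ft=R$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\W$ be a basic stack of finite Krull dimension. Suppose that $\W$ is quasi-excellent, or that $\W$ is regular and $\W_0$ is quasi-excellent. Then $\B(\W)=\Dbqc(\W)$.
\end{lemma}

\begin{proof}
It suffices to treat a quasi-coherent sheaf $M$. The functor $\Hom(P,-)$ identifies quasi-coherent sheaves with right modules over $\Lambda=\operatorname{End}(P)$, and coherent sheaves with finitely generated modules. The action of $v_*\cO$ on $P$ gives a homomorphism $B\to\Lambda$. For either of its two $v_*\cO$-module structures, $P^\vee\otimes P$ is the pushforward of a coherent sheaf on $\Spec B$. So $\Lambda$ is finite over $B$ on each side. Proposition \ref{prop:ring} settles the first case.

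In the second case, resolve $M$ by copowers of $P$. Passing to a syzygy, we may assume that $M$ is projective on a smooth affine cover. Then $v^*M$ is a projective $B$-module, as projectivity descends along faithfully flat ring maps \cite[Tag 05A9]{Sta}. Since $\Hom(P\otimes M,-)=\Hom_B(v^*M,v^*-)$, the sheaf $P\otimes M$ is projective. It is thus a summand of a copower of $P$, and lies in $\B(\W)$.

For $a\in\ft$, multiplication by $a$ on $M$ factors through $P\otimes M$. So it vanishes in the Verdier quotient $\Dbqc(\W)/\B(\W)$. Choose $a_1,\dots,a_r\in\ft$ generating $\ft\cO_\W$. Taking cones on the $a_i$ one at a time shows that, in this quotient, $M$ is a summand of the Koszul complex $K(a_1,\dots,a_r)\otimes M$. The cohomology sheaves of that complex are killed by $\ft$, so they are finite extensions of quasi-coherent sheaves on $\W_0$. They lie in $\B(\W)$ by the first case, applied to $\W_0$. Hence so does $M$.
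\end{proof}

The condition on the diagonal enters only through the next lemma.

\begin{lemma}\label{lem:pullback}
Let $\X$ be Noetherian with quasi-finite and unipotently separated diagonal, and let $f\colon\W\to\U$ be a chart at $z$. After any sufficiently small shrinking of the chart, the sheaves $f^*G$, with $G$ coherent on $\U$, generate $\Dbc(\W)$ as a thick subcategory.
\end{lemma}

\begin{proof}
Let $H\to\W$ be the relative inertia of $f$. It is \'etale and of finite type. It is separated, being a subgroup of the finite inertia of $\W$. Its fiber at $w$ is trivial. Call $y\in|\W|$ bad if the order of $H_y$ is not a power of the characteristic exponent at $y$. The bad points form a constructible set.

Suppose $w$ lies in the closure of this set. Then some bad point $y$ specializes to $w$. Choose a discrete valuation ring $D$ and $\eta\in\W(D)$ with generic point over $y$ and closed point over $w$. After extending $D$, we may assume that $H$ is constant over its fraction field $K$. Then $H(K)$ has an element whose order is not a power of the characteristic exponent. It extends to some $g\in\Aut(\eta)$ of the same order, because the inertia of $\W$ is finite.

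The kernel of $\Aut(\eta)\to\Aut(f\eta)$ is $H(D)$. This group is trivial, since $H$ is \'etale with trivial closed fiber. So $f(g)$ has the same order as $g$ and is generically trivial, contradicting Definition \ref{def:unip}. Hence, after shrinking, there are no bad points.

Let $\mathcal{C}$ be the thick subcategory generated by the sheaves $f^*G$. We show that each coherent sheaf $F$ lies in $\mathcal{C}$, by Noetherian induction on its support. Filtering $F$, we may assume that it lives on an integral closed substack with generic point $y$, and that $F_y=F|_{\G_y}$ is simple.

Put $x=f(y)$. The stack $\W\times_\U\G_x$ is reduced with finite discrete underlying space, so its component at $y$ is $\G_y$. Thus $\phi\colon\G_y\to\G_x$ is \'etale. Its geometric fibers are finite disjoint unions of classifying stacks of finite groups, so $\phi_*F_y$ is coherent. Flat base change gives $\phi^*\phi_*F_y\cong\mathrm{pr}_{1*}\mathrm{pr}_2^*F_y$, for the projections from $\G_y\times_{\G_x}\G_y$. The image of the diagonal in this product is open and closed, and is the classifying stack of $H$ over $\G_y$. It contributes the invariants $F_y^H$ as a direct summand.

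The group $H_y$ is trivial or is a $p$-group in characteristic $p$, so $F_y^H\neq0$. As $F_y$ is simple, $F_y=F_y^H$ is a summand of $\phi^*\phi_*F_y$.

Extend $\phi_*F_y$ to a coherent sheaf $G$ on the reduced closure of $x$. The preimage of this closure is reduced and has $y$ as a generic point. Its localization at the prime $\fq\subseteq\Gamma(\W,\cO_\W)$ corresponding to $y$ is therefore $\G_y$. So $F$ is a summand of $f^*G$ over $\W_\fq$. Clearing denominators gives morphisms $F\to f^*G\to F$ whose composite is multiplication by some $a\notin\fq$. The kernel and cokernel of $a$ on $F$ have smaller support. Lemma \ref{lem:retract} shows that $F\in\mathcal{C}$.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $\X$ be a Noetherian algebraic stack of finite Krull dimension with quasi-finite and unipotently separated diagonal. Assume that either
\begin{enumerate}
\item $\X$ is quasi-excellent, or
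\item $\X$ is regular and, for every prime $p$, the stack $\X\otimes\mathbb{F}_p$ is tame or quasi-excellent.
\end{enumerate}
Then $\B(\X)=\Dbqc(\X)$, and $\Dbc(\X)$ admits a strong generator.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:small}, only the equality needs proof. We show by Noetherian induction on a closed subset $Z$ that every $E\in\Dbqc(\X)$ supported on $Z$ is coherently bounded. Let $z$ be a generic point of $Z$. Choose a chart $f\colon\W\to\U$ at $z$ so small that $\U$ misses the other components of $Z$, the conclusion of Lemma \ref{lem:pullback} holds, and every irreducible component of $\W_0$ contains $w$.

We claim that $\B(\W)=\Dbqc(\W)$. By Lemma \ref{lem:basic}, we need only check in case (2) that $\W_0$ is quasi-excellent when it is nonempty. By Lemma \ref{lem:trace}, all its points have positive characteristic. As its components contain $w$, it lies over a single field $\mathbb{F}_p$. The stabilizer of $z$ equals that of $w$, so $\X\otimes\mathbb{F}_p$ is not tame. It is therefore quasi-excellent, and $\W_0$ is of finite type over it. This proves the claim.

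Let $j\colon\U\to\X$ be the inclusion and put $Y=Z\cap|\U|$. By the claim and Lemma \ref{lem:pullback}, we have $f^*j^*E\in\Thick^\oplus(f^*G)$ for some coherent sheaf $G$ on $\U$. On $\Dbqc(\W)$, the exact functor $\Phi=\bR f_*\Gamma_{f^{-1}(Y)}$ commutes with copowers. Lemma \ref{lem:chart} gives $\Phi f^*\cong\Gamma_Y$. Hence
\[
j^*E\cong\Gamma_Yj^*E\in\Thick^\oplus(\Gamma_YG).
\]
Proposition \ref{prop:local} now shows that $j^*E\in\B(\U)$, and then that $\bR j_*j^*E\in\B(\X)$. The cone of $E\to\bR j_*j^*E$ is bounded and supported on $Z\setminus Y$. It is coherently bounded by induction, and so $E$ is too.
\end{proof}

\section{Consequences of strong generation}\label{sec:necessity}

This section derives the necessary conditions. No excellence is used. The first result extends the argument for schemes in \cite[Proposition 7.25]{Rou}.

\begin{proposition}\label{prop:regular}
Let $\X$ be a Noetherian algebraic stack that has quasi-finite diagonal or has enough perfect complexes. If $\Perf(\X)$ admits a strong generator, then $\X$ is regular of finite Krull dimension.
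\end{proposition}

\begin{proof}
Fix a smooth cover $u\colon\Spec R\to\X$. The generator pulls back to a perfect complex, so there is an $m$ with $u^*\Perf(\X)\subseteq\langle R\rangle_m$.

Call a coherent sheaf $F$ resolvable if there are morphisms $F=E_0\to E_1\to\cdots$ in $\Dbc(\X)$ that have perfect cones and are zero on cohomology sheaves. The fibers $Q_i$ of $F\to E_i$ are then perfect, and $u^*F$ is a homotopy colimit of the $u^*Q_i$. So $u^*F\in\overline{\langle R\rangle}_{2m}$, and $F$ is perfect by Lemma \ref{lem:ghost}.

Let $x$ be a closed point. We claim that some nonzero coherent sheaf $F$ on the closed substack $\G_x$ is resolvable on $\X$. If there are enough perfect complexes, then every coherent sheaf is resolvable, by taking successive cones.

Otherwise, take a quasi-finite flat cover $q\colon V\to\X$ by an affine scheme and a point $v$ over $x$. This point is closed. On $V$, consider bounded coherent complexes supported at $v$. Each cohomology class of such a complex factors through a shifted Koszul complex on high powers of generators of the maximal ideal. So $\kappa(v)$ is resolvable on $V$, by a sequence of complexes supported at $v$.

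The morphism $\Spec\kappa(v)\to\G_x$ is finite, since it is quasi-finite after base change to a field. Hence $\bR q_*$ is $t$-exact on bounded coherent complexes supported at $v$ and preserves their coherence. It also preserves finite Tor-dimension, by flatness and the projection formula. Therefore $F=q_*\kappa(v)$ is resolvable, as claimed.

Write $u^{-1}(\G_x)=\Spec R/I$. This scheme is regular, and $u^*F$ is locally free of positive rank on it. Since $F$ is perfect, $R/I$ is perfect over $R$. For $\fp\supseteq I$, the residue field of $R_\fp$ is perfect over $(R/I)_\fp$, hence over $R_\fp$. So $\X$ is regular at every closed point, and is therefore regular \cite[Lemma 3.2]{DLMP}.

Now let $\fp$ be any prime of $R$, with image $x$. Let $J$ define the preimage of the reduced closure of $x$. All coherent sheaves on $\X$ are perfect, so $R/J\in\langle R\rangle_m$ has projective dimension less than $m$. Every point of $\Spec(R/J)_\fp$ lies over $x$. Hence $\dim(R/J)_\fp\leq r$, where $r$ bounds the relative dimension of $u$. The Auslander--Buchsbaum formula gives $\dim R_\fp<m+r$.
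\end{proof}

\begin{proof}[Proof of Proposition \ref{intro:infinite}]
By Proposition \ref{prop:regular}, $\X$ is regular of finite dimension, so $\Dbc(\X)=\langle G\rangle_n$ with $G$ perfect. Suppose that a geometric point $s\colon\Spec k\to\X$, with image $x$, has an affine stabilizer of positive dimension. The stabilizer contains a closed subgroup $H$ isomorphic to $\mathbb{G}_m$ or $\mathbb{G}_a$.

The total cohomology of $\bL s^*G$ is a finite dimensional representation of $H$. If $H=\mathbb{G}_m$, its weights lie in a finite set. If $H=\mathbb{G}_a$, it is killed by a power $\mathfrak{a}^\ell$ of the augmentation ideal of the group algebra $k[H(k)]$. Long exact sequences show that, for every coherent sheaf $F$, the representation $s^*F$ has weights in the same set, or is killed by $\mathfrak{a}^{n\ell}$, respectively. This passes to quasi-coherent $F$ by taking unions.

Take $F=s_*k$. Pushing forward from $\G_x$ and restricting back is the identity on quasi-coherent sheaves, and $\Spec k\to\G_x$ is flat and affine. So $s^*F$ is the coordinate ring of $\Spec k\times_{\G_x}\Spec k$, which surjects onto the regular representation $\cO(H)$.

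However, $\cO(\mathbb{G}_m)$ has all weights. For $\mathbb{G}_a$ and any $N$, choose $a_1,\dots,a_N\in k$ with distinct subset sums. Then $\prod_i([a_i]-1)\in\mathfrak{a}^N$ acts nontrivially on $k[t]$, by interpolation. Both cases give a contradiction.
\end{proof}

To treat the diagonal, we detect automorphisms using coherent sheaves on infinitesimal neighborhoods.

\begin{lemma}\label{lem:formal}
Let $\X$ be Noetherian with quasi-finite diagonal. Let $D$ be a discrete valuation ring with uniformizer $t$ and completion $\widehat{D}$, and let $\xi\in\X(D)$.
\begin{enumerate}
\item The group $\Aut(\xi)$ embeds in $\mathfrak{G}(\widehat{D})$, for a finite $\widehat{D}$-group scheme $\mathfrak{G}$ whose closed fiber is the stabilizer of $\xi$ modulo $t$. In particular, $\Aut(\xi)$ is finite.
\item It acts faithfully on a finite free $\widehat{D}$-module $E$ such that each $E/t^mE$ is an equivariant quotient of $\xi^*F_m$, for some coherent sheaf $F_m$ on $\X$.
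\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_m$ be the reduction of $\xi$ modulo $t^m$. Take a chart $\W\to\U$ at the image $z$ of the closed point, and a finite flat cover $V\to\W$ by an affine scheme. Let $\U_m\subseteq\U$ be defined by the $m$-th power of the ideal of the reduced closure of $z$. Then $\xi_m$ factors through $\U_m$. By Lemma \ref{lem:chart}, $\U_m$ is also a closed substack of $\W$.

So the automorphism group schemes of the $\xi_m$ form a compatible system of finite group schemes. They come from a finite group scheme $\mathfrak{G}$ over $\widehat{D}$. Suppose $g\in\Aut(\xi)$ is trivial modulo every $t^m$. The equalizer of $g$ and $1$ is a monomorphism of finite type to $\Spec D$, and an isomorphism modulo every $t^m$. It is thus flat at the point over the closed point, and so is an open immersion there. Hence it is an isomorphism and $g=1$. This proves (1).

Put $V_m=V\times_\U\U_m$. Let $F_m$ be a coherent extension to $\X$ of the pushforward of $\cO_{V_m}$ to $\U$. Then $E_m=\xi_m^*F_m$ is the coordinate ring of $V_m\times_{\U_m}\Spec D/t^m$, a finite flat cover of $\Spec D/t^m$. The group $\Aut(\xi_m)$ acts freely on this cover because $V_m$ is a scheme. So it acts faithfully on $E_m$. Since $E_{m+1}/t^m=E_m$, the module $E=\varprojlim E_m$ satisfies (2).
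\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
The `if' direction is Theorem \ref{thm:existence}(2). Conversely, suppose that $\Perf(\X)=\langle G\rangle_n$. Proposition \ref{prop:regular} gives (1) and (2), so every coherent sheaf is perfect.

Let $\xi\in\X(D)$ and let $g\in\Aut(\xi)$ be trivial over $K$. Then $g$ acts on the cohomological functor $H^0\circ\bL\xi^*$ on $\Perf(\X)$, and acts trivially after inverting $t$. The total cohomology of $\bL\xi^*G$ is finitely generated. So, for some $c$, the transformation $t^c(g-1)$ vanishes on all shifts of $G$. By the ghost lemma, $t^{cn}(g-1)^n$ kills $\xi^*F$ for every coherent sheaf $F$.

It therefore kills the free module $E$ of Lemma \ref{lem:formal}, and so $g$ acts unipotently on $E$. The action is faithful and $g$ has finite order. Over a field, the order of a unipotent matrix of finite order is a power of the characteristic exponent. This proves (3).
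\end{proof}

\begin{corollary}\label{cor:tame}
Let $\X$ be a tame Noetherian algebraic stack. Then $\Perf(\X)$ admits a strong generator if, and only if, $\X$ is regular, has finite Krull dimension and has separated diagonal.
\end{corollary}

\begin{proof}
We must show that a unipotently separated diagonal is separated when $\X$ is tame. The diagonal is separated exactly when the unit section of the inertia, a monomorphism of finite type, is proper. By the valuative criterion, this means that all kernels in Definition \ref{def:unip} are trivial.

If one is not, then $K$ has characteristic $p>0$ and $\Aut(\xi)$ has an element of order $p$. It generates a subgroup $\mathbb{Z}/p$ of the generic fiber of the group $\mathfrak{G}$ of Lemma \ref{lem:formal}. The closure $N$ of this subgroup is finite flat of order $p$. Its closed fiber is a subgroup of a finite linearly reductive group, so it is linearly reductive, and hence a form of $\mu_p$ \cite[\S2]{AOV}. The Cartier dual of $N$ is then \'etale. This is impossible, as its generic fiber is $\mu_p$ in characteristic $p$.
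\end{proof}

\section{Characterization of excellence}\label{sec:excellence}

In this final section we prove Theorem \ref{intro:excellence}. The idea is that Cartier duality turns representations of wild group schemes into modules over radical extensions of the base. Two lemmas from commutative algebra are needed.

\begin{lemma}\label{lem:roots}
Let $(T,\fm)$ be a Noetherian local ring of residue characteristic $p>0$, and let $x_1,\dots,x_h\in\fm$. Then
\[
T'=T[y_1,\dots,y_h]/\bigl((1+y_j)^p-(1+x_j)\bigr)_{j}
\]
is local. It is regular if, and only if, $T$ is regular and the $x_j$ are part of a regular system of parameters. In that case $T/(x_1,\dots,x_h)$ is regular.
\end{lemma}

\begin{proof}
The ring $T'$ is finite free over $T$, and $T'/\fm T'=(T/\fm)[y]/(y_j^p)$. So it is local of dimension $\dim T$. The $j$-th relation is congruent to $-x_j$ modulo $(\fm,y)^2$. Hence the embedding dimension of $T'$ exceeds that of $T$ by $h-\rho$, where $\rho$ is the rank of the $x_j$ in $\fm/\fm^2$.
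\end{proof}

\begin{lemma}\label{lem:completion}
Let $A$ be a finite commutative algebra over a Noetherian ring $R$, and let $\widehat{R}$ be the completion of $R_\fn$ at a prime $\fn$. Suppose that $c\in R$ kills $\Tor_N^A(M,M')$ for some fixed $N$ and all finitely generated $M$, $M'$. Then $A_c$ and $(A\otimes_R\widehat{R})_c$ are regular.
\end{lemma}

\begin{proof}
Put $\widehat{A}=A\otimes_R\widehat{R}$. By filtered colimits, $c$ kills $\Tor_N^A$ on all modules. By flat base change, it kills $\Tor^{\widehat{A}}_N$ on modules of finite length. For finitely generated $\widehat{A}$-modules we have
\[
\Tor_N^{\widehat{A}}(M,M')=\varprojlim_i\Tor_N^{\widehat{A}}(M,M'/\fn^iM'),
\]
because inverse limits are exact on modules of finite length. Using this in each variable shows that $c$ kills $\Tor_N^{\widehat{A}}(M,M')$. So, at any prime of $A$ or $\widehat{A}$ not containing $c$, the residue field has finite projective dimension.
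\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:excellence}]
Theorem \ref{intro:main} gives (1)$\Rightarrow$(2). The stacks in (3) are smooth over $R$ with finite diagonal, so (2)$\Rightarrow$(3).

Assume (3). For a unit $a\in R_f$ and $N\geq2$, the scheme
\[
\coprod_{i=0}^{N-1}\Spec R_f[t]/(t^N-a^i)
\]
is a finite locally free commutative group scheme \cite[\S8.7]{KM}. The product of $(t,i)$ and $(t',i')$ is $(tt',i+i')$ if $i+i'<N$, and $(tt'/a,i+i'-N)$ otherwise. Take a finite product of such groups and let $H$ be its Cartier dual. Coherent sheaves on the regular stack $BH$ are finite modules over the coordinate ring of the product. Passing to a direct factor of that ring, and using the first part of Lemma \ref{lem:small}, we obtain:
\begin{itemize}
\item[$(**)$] $\Dbc$ of any algebra $R_f[t_1,\dots,t_n]/(t_i^{N_i}-a_i)_i$, with the $a_i$ units and $N_i\geq 2$, admits a strong generator.
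\end{itemize}

Fix a prime number $p$, primes $\fq\subseteq\fn$ of $R$ containing $p$, and a finite purely inseparable extension $L_0$ of $\kappa=\kappa(\fq)$. Let $\widehat{R}$ be the completion of $R_\fn$. To prove that $R/pR$ is quasi-excellent, it suffices to show two things for all such data. First, $L_0\otimes_R\widehat{R}$ is regular; this says that the formal fibers are geometrically regular. Second, a finite $R/\fq$-subalgebra of $L_0$ with fraction field $L_0$ is regular on a nonempty open; this gives the J-2 property \cite[Tag 07PC]{Sta}. Both assertions descend from a finite extension of $L_0$, by faithful flatness and generic flatness respectively.

The images of $R\setminus\fn$ generate the field $\kappa$, so they contain a $p$-basis. We may thus replace $L_0$ by the field
\[
L=\kappa[t_1,\dots,t_n]/(t_i^{p^e}-a_i)_i,
\]
where $e\geq1$ and the $a_i\in R\setminus\fn$ are $p$-independent in $\kappa$. Choose $x_1,\dots,x_h\in\fq$ forming a regular system of parameters of $R_\fq$. Put $f=\prod_ia_i\prod_j(1+x_j)$, so that $f\notin\fn$, and set
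\[
A=R_f[t_1,\dots,t_n]/(t_i^{p^e}-a_i)_i,\qquad A'=A[y_1,\dots,y_h]/\bigl((1+y_j)^p-(1+x_j)\bigr)_j.
\]
The ring $A\otimes_RR_\fq$ is local of dimension $h$, and its quotient by the $x_j$ is $L$. By Lemma \ref{lem:roots}, $A'\otimes_RR_\fq$ is a regular local ring.

By $(**)$ and Lemma \ref{lem:ghost}, there is an element of $A'$, invertible in $A'\otimes_RR_\fq$, that kills some $\Tor_N^{A'}$ on finitely generated modules. It divides an element $c\in R\setminus\fq$. Multiplying $c$ further, we may assume that $f$ divides $c$ and that the $x_j$ generate $\fq R_c$.

By Lemma \ref{lem:completion}, the rings $A'_c$ and $(A'\otimes_R\widehat{R})_c$ are regular. Apply Lemma \ref{lem:roots} at the primes of $A_c$ and of $(A\otimes_R\widehat{R})_c$ that contain $\fq$. It shows that $(A/\fq A)_c$ and $(A/\fq A)_c\otimes_R\widehat{R}$ are regular. The former is a domain with fraction field $L$ that is finite over $(R/\fq)_c$, which gives the second assertion. The latter localizes to $L\otimes_R\widehat{R}$, which gives the first.
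\end{proof}

\end{document}
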